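\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BM}{\mu_{BM}}

\begin{document}

\title{Optimal bounds on the escape of mass for geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the geodesic flow on a non-compact manifold of pinched negative curvature whose entropy at infinity is smaller than its topological entropy. We find the asymptotics of the least mass that a measure of entropy $c$ can give to a large compact set, uniformly over all $c$ above the entropy at infinity. We also find the optimal error term in the inequality between entropy and mass. Geometric finiteness is not required. When it holds, the answers are expressed through the Poincar\'e series of the cusps. In variable curvature the error term can decay arbitrarily slowly, even on surfaces of finite area. The proofs use a measure built from two different Patterson densities, and need no coding.
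\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the amount of mass that an invariant measure of large entropy must keep in a given compact set. Throughout, $X$ is a Hadamard manifold with pinched negative sectional curvature, normalised to be at most $-1$, and with bounded derivatives of the curvature. The group $\Gamma$ is a discrete, torsion-free, non-elementary group of isometries of $X$, and $M=X/\Gamma$. We assume that the non-wandering set $\Omega\subset T^1M$ of the geodesic flow $(g_t)$ is not compact. Let $\M$ be the set of invariant probability measures, let $h_\mu$ be the entropy of $\mu\in\M$, and put
\[
\delta=\sup_{\mu\in\M}h_\mu,\qquad
h_\infty=\sup_{\mu_n\rightharpoonup0}\ \limsup_{n\to\infty}h_{\mu_n},\qquad
\kappa=\delta-h_\infty,
\]
where $\rightharpoonup$ denotes vague convergence. We assume that $\kappa>0$, since otherwise no lower bound $c<\delta$ on the entropy prevents the loss of all the mass. There is then a unique measure of maximal entropy, the Bowen--Margulis measure $\BM$.

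Iommi, Riquelme and Velozo \cite[Theorem 1.2]{irv} studied a class of extended Schottky groups. They identified $h_\infty$ with the largest parabolic critical exponent. They also proved that, for $c>h_\infty$, vague limits of measures of entropy at least $c$ have mass at least some $m(c)>0$. One can take $m(c)=(c-h_\infty)/\kappa$. This was shown by Riquelme and Velozo \cite{rv} for geometrically finite manifolds, and by Velozo \cite{v} and Gou\"ezel, Schapira and Tapie \cite{gst} in general. Rank one lattices had been treated by Einsiedler, Kadyrov and Pohl \cite{ekp}.

This value of $m(c)$ is the best one for the total mass of a limit, but it does not say where the mass lies. To measure this, fix a $1$-Lipschitz function $\rho:M\to[0,\infty)$, the \emph{depth}, such that the sets
\[
K_R=\{v\in\Omega:\rho(v)\le R\}
\]
are compact. Here and below, functions on $M$ are also regarded as functions on $T^1M$ and on $X$. The distance to a point is always a possible choice of $\rho$. Put $U_R=\Omega\setminus K_R$.

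\begin{definition}
For $h_\infty<c<\delta$, the \emph{optimal mass} at depth $R$ is
\[
m_R(c)=\inf\{\mu(K_R):\mu\in\M,\ h_\mu\ge c\}.
\]
For $\beta>0$, the \emph{optimal error} $E_R(\beta)$ is the least number such that
\[
h_\mu\le\delta-\beta\,\mu(U_R)+E_R(\beta)\quad\text{for every }\mu\in\M.
\]
\end{definition}

Every vague limit of measures of entropy at least $c$ gives mass at least $m_R(c)$ to $K_R$. The most important slope is $\beta=\kappa$, for which the last inequality reads
\[
\mu(K_R)\ge\frac{h_\mu-h_\infty-E_R(\kappa)}{\kappa}.
\]
The mass bound recalled above amounts to $E_R(\kappa)\to0$. Rates are known in constant curvature. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite[Theorem 5.1]{elmv} obtained an error $O(\log R/R)$ on the modular surface, and Mor \cite{mor} extended their inequality to geometrically finite hyperbolic orbifolds.

We determine the asymptotic behaviour of $m_R$ and $E_R$ on every manifold as above. It is governed by the statistics of a single excursion of a $\BM$-typical orbit. Fix a compactly supported Lipschitz function $\chi\ge0$ on $M$ which does not vanish identically on $\Omega$, and cut the orbit at random times, at rate $\chi$. The resulting segments $(g_tv)_{0\le t\le\ell}$ occur with frequency
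\begin{equation}\label{eq:N}
dN(v,\ell)=\chi(v)\,\chi(g_\ell v)\,e^{-\int_0^\ell\chi(g_tv)dt}\,d\ell\,d\BM(v).
\end{equation}
Let $\tau_R$ be the time that a segment spends in $\{\rho>R\}$. Define
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi_R(\beta,u)=\int\big(e^{\beta\tau_R}-1\big)e^{-u\ell}\,dN,\qquad
w_R(\beta)=\inf\{u>0:\Psi_R(\beta,u)\le u\},\\
q_R(c)=\sup_{\beta\ge\kappa}\Big(1-\frac{\delta-c+w_R(\beta)}{\beta}\Big).
\end{gathered}
\end{equation}
We write $R^\pm=R\pm e^{-R/2}$. The following is our main result.

\begin{theorem}\label{thm:main}
As $R\to\infty$, we have
\begin{enumerate}
\item $(1-o(1))\,w_{R^+}(\beta)\le E_R(\beta)\le(1+o(1))\,w_{R^-}(\beta)$, uniformly in $\beta>0$;
\item $(1-o(1))\,q_{R^-}(c)\le m_R(c)\le(1+o(1))\,q_{R^+}(c)$, uniformly in $c\in(h_\infty,\delta)$.
\end{enumerate}
\end{theorem}

Thus the upper and lower bounds agree, up to a factor tending to $1$ and an exponentially small change of depth. The uniformity in (2) matters when $c$ approaches $h_\infty$, where $m_R(c)$ can be much smaller than $(c-h_\infty)/\kappa$. As a first consequence, the error is exponentially small at every slope below $\kappa$.

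\begin{corollary}\label{cor:exp}
For every $s\in(h_\infty,\delta)$ there is $C>0$ such that
\[
\mu(K_R)\ge\frac{h_\mu-s}{\delta-s}-Ce^{-2(\delta-s)R}
\quad\text{for every }\mu\in\M\text{ and }R\ge0.
\]
\end{corollary}

Suppose now that $M$ is geometrically finite, and let $\Pi_1,\dots,\Pi_n$ represent the conjugacy classes of maximal parabolic subgroups. Fix $o\in X$, write $|\gamma|=d(o,\gamma o)$, and put
\[
\cP(s)=\sum_{i=1}^n\sum_{p\in\Pi_i}e^{-s|p|},\qquad
\cP_R(s)=\sum_{i=1}^n\ \sum_{p\in\Pi_i,\ |p|>2R}e^{-s|p|}.
\]
The next result applies in particular to all the manifolds of \cite{irv}. The symbol $\sim$ means that the ratio tends to $1$, and $\asymp$ that it lies between two positive constants.

\begin{theorem}\label{thm:gf}
Let $M$ be geometrically finite and let $\rho$ be the depth in the cusps. As $R\to\infty$, the following hold.
\begin{enumerate}
\item Uniformly in $c\in(h_\infty,\delta)$,
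\[
m_R(c)\sim\sup_{h_\infty<s<c}\ \frac{c-s}{\max\big\{\kappa,\ \frac1{2R}\log\cP(s)\big\}}.
\]
\item $E_R(\kappa)\asymp u_R$, where $u_R$ is the positive solution of
$u=e^{-2\kappa R}\,\cP_R(h_\infty+u)$.
\end{enumerate}
\end{theorem}

In constant curvature this gives $E_R(\kappa)\asymp e^{-\kappa R}$; see Example \ref{ex:hyp}. In variable curvature there is no universal rate, and even the bound $O(\log R/R)$ fails.

\begin{theorem}\label{thm:ex}
Among the surfaces of finite area with one cusp which satisfy our assumptions, there is
\begin{enumerate}
\item for every $a\in(0,2)$, one with $E_R(\kappa)\asymp e^{-a\kappa R}$;
\item for every function $\omega(R)\to0$, one with $E_R(\kappa)\ge\omega(R)$ for all large $R$.
\end{enumerate}
\end{theorem}

The number $\delta+E_R(\beta)$ is the pressure of $\beta1_{U_R}$, a potential which is not small but is seldom seen. To estimate it, we combine the Patterson density of a Lipschitz approximation of this potential in the past with that of the zero potential in the future. The resulting measure satisfies an exact identity involving the pressure. Pairing a perturbed eigenvector with an unperturbed one is a familiar idea, used for rare events by Keller and Liverani \cite{kl}. Here the uniqueness of the Patterson density replaces their spectral assumptions. Our factorisation of long segments follows the counting arguments of Roblin \cite{ro}. The decomposition of the cusps and the metrics in the examples come from Dal'bo, Otal and Peign\'e \cite{dop}.

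\section{Preliminaries on negative curvature and thermodynamic formalism}

This section collects the results that we quote, and relates $m_R$ to $E_R$. The letter $C$ denotes constants that may change from line to line. They never depend on $R$, $\beta$, $c$ or on the potential $f$, unless this is stated.

\subsection{Geodesic segments}
We write $\int_x^yf$ for the integral of a function $f$ along the segment $[x,y]\subset X$. We use two standard consequences of comparison with the hyperbolic plane. For every $C_0$ there is $C$ with the following properties.
\begin{enumerate}
\item[(G1)] If two asymptotic rays $\sigma,\sigma'$ start at distance at most $C_0$, there is $|r|\le C$ such that $d(\sigma(t),\sigma'(t+r))\le Ce^{-t}$ for $t\ge C$.
\item[(G2)] Let $\sigma,\sigma'$ be segments whose initial points, and whose final points, are at distance at most $C_0$. If $\sigma$ has length $\ell$, there is $|r|\le C$ such that $d(\sigma(t),\sigma'(t+r))\le Ce^{-\min(t,\ell-t)}$ for $C\le t\le\ell-C$.
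\end{enumerate}
For $f$ bounded and Lipschitz, it follows that $(x,y,z)\mapsto\int_x^zf-\int_y^zf$ extends continuously to $X\times X\times(X\cup\partial X)$.

Let $\Lambda\subset\partial X$ be the limit set. The action of $\Gamma$ on $\Lambda$ is minimal, and the lift of $\Omega$ consists of the vectors with both endpoints in $\Lambda$.

\subsection{Pressure and Patterson densities}
For a bounded Lipschitz function $f$ on $M$, let $P(f)=\sup_{\mu\in\M}(h_\mu+\int f\,d\mu)$ and
\[
k_f(x,\xi)=\exp\lim_{z\to\xi}\Big(\int_x^z(f-P(f))-\int_o^z(f-P(f))\Big).
\]
A \emph{Patterson measure} for $f$ is a finite measure $\nu^f$ with support $\Lambda$ such that $\gamma_*\nu^f=k_f(\gamma o,\cdot)\nu^f$ for all $\gamma\in\Gamma$. Equivalently, the family $x\mapsto k_f(x,\cdot)\nu^f$, called a Patterson density, is $\Gamma$-equivariant.

We describe a vector of $T^1X$ by its backward endpoint $a$, its forward endpoint $b$ and its base point $x\in(a,b)$. We write $dx$ for arc length. The \emph{Gibbs measure} of $f$ is the invariant measure on $T^1M$, with support $\Omega$, induced by $k_f(x,a)k_f(x,b)\,dx\,d\nu^f(a)\,d\nu^f(b)$.

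\begin{theorem}[Paulin, Pollicott and Schapira {\cite[Chapters 3, 5 and 6]{pps}}]\label{thm:pps}
The number $P(f)$ is the critical exponent of $\sum_{\gamma\in\Gamma}\exp\int_o^{\gamma o}(f-s)$, and a Patterson measure for $f$ exists. If the Gibbs measure is finite, then it is ergodic, its normalisation is the unique equilibrium measure of $f$, and the Patterson measure is unique up to a scalar.
\end{theorem}

\begin{theorem}[Gou\"ezel, Schapira and Tapie {\cite[Theorems 1.2--1.4]{gst}}]\label{thm:gst}
\leavevmode
\begin{enumerate}
\item If $\mu_n\in\M$ and $\mu_n\rightharpoonup\mu$, then $\limsup h_{\mu_n}\le h_\infty+\kappa\,\mu(\Omega)$.
\item If $\sup_{\mu_n\rightharpoonup0}\limsup(h_{\mu_n}+\int f\,d\mu_n)<P(f)$, then the Gibbs measure of $f$ is finite.
\end{enumerate}
\end{theorem}

Since $\kappa>0$, part (2) applies whenever $f\ge0$ and $f|_\Omega$ has compact support. We normalise $\nu=\nu^0$ so that its Gibbs measure is the probability $\BM$, and we give every $\nu^f$ the same total mass as $\nu$.

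\subsection{Linear bounds on the entropy}
By definition,
\[
E_R(\beta)=\sup_{\mu\in\M}\big(h_\mu+\beta\mu(U_R)\big)-\delta.
\]
This function of $\beta$ is non-decreasing and $1$-Lipschitz, and $0<\beta\,\BM(U_R)\le E_R(\beta)\le\beta$.

\begin{lemma}\label{lem:dual}
We have $E_R(\kappa)\to0$ as $R\to\infty$, and $E_R(\beta)\ge\beta-\kappa$. Moreover,
\begin{equation}\label{eq:dual}
m_R(c)=\sup_{\beta>0}\Big(1-\frac{\delta-c+E_R(\beta)}{\beta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R_n\to\infty$ and $\mu_n\in\M$, and pass to a subsequence with $\mu_n\rightharpoonup\mu$. Then $\liminf\mu_n(K_{R_n})\ge\mu(\Omega)$. Theorem \ref{thm:gst}(1) gives $\limsup(h_{\mu_n}+\kappa\mu_n(U_{R_n}))\le\delta$, which is the first claim.

There exist sequences in $\M$ converging vaguely to $0$. In the geometrically finite case this is \cite[Theorem 1.3]{rv}. Otherwise there are closed geodesics leaving every compact set \cite{kali}. Testing on all such sequences gives $E_R(\beta)\ge h_\infty+\beta-\delta$.

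The inequality $\ge$ in \eqref{eq:dual} follows from the definitions. For the converse, let $q<m_R(c)$. The set $\{(\mu(K_R),h_\mu):\mu\in\M\}$ is bounded and convex. Its closure misses the quadrant $\{x\le q,\ y\ge c\}$. Otherwise, mixing with a small amount of $\BM$ would give a measure with $h_\mu\ge c$ and $\mu(K_R)<m_R(c)$. By strict separation there are $\alpha,\beta\ge0$ with $\sup_\mu(\alpha h_\mu-\beta\mu(K_R))<\alpha c-\beta q$. After a small perturbation both are positive, so we may take $\alpha=1$. This says that $\delta+E_R(\beta)-\beta<c-\beta q$, as required.
\end{proof}

\section{Pressure and excursions}

In this section we obtain an approximate equation for the pressure of a potential supported at large depth.

\subsection{Potentials supported far away}
For $R\ge1$ and $\beta>0$, let $\F(R,\beta)$ be the set of functions $f:M\to[0,\beta]$ such that
\begin{itemize}
\item $f$ is $2\beta e^{R/2}$-Lipschitz and does not vanish identically on $\Omega$;
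\item $f$ vanishes on $\{\rho\le R-1\}$, and on $\{\rho\ge R'\}$ for some $R'$ depending on $f$.
\end{itemize}
Put $u_f=P(f)-\delta$. Then $0<\int f\,d\BM\le u_f\le E_{R-1}(\beta)\le\beta$.

A sequence of parameters $(R,\beta)$, or of functions $f\in\F(R,\beta)$, is called \emph{critical} if $R\to\infty$ and $\limsup\beta\le\kappa$. By Lemma \ref{lem:dual}, $u_f\to0$ along critical sequences. We call $\Theta(R,\beta)\ge1$ a \emph{distortion factor} if
\[
\Theta(R,\beta)\le e^{C(1+\beta)}\ \text{ for all large }R,
\qquad
\Theta(R,\beta)\to1\ \text{ along critical sequences}.
\]
For quantities depending on $f\in\F(R,\beta)$, we write $A\preceq B$ if $A\le\Theta(R,\beta)B$ for all large $R$, with a distortion factor independent of $f$. We write $A\approx B$ if $A\preceq B\preceq A$.

\begin{lemma}\label{lem:nu}
Let $f\in\F(R,\beta)$.
\begin{enumerate}
\item $k_f(x,\xi)\approx k_0(x,\xi)$, uniformly for $\xi\in\Lambda$ and $x$ in a fixed bounded set.
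\item For every non-empty open $O\subset\Lambda$ there is $C$ such that $\nu^f(O)\ge e^{-C(1+\beta)}$ for all large $R$.
\item Along critical sequences, $\nu^f\to\nu$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ vanishes on the first $R-C$ units of the rays $[x,\xi)$ and $[o,\xi)$. By (G1),
\[
\Big|\log\frac{k_f(x,\xi)}{k_0(x,\xi)}\Big|
\le u_f\,d(o,x)+2\beta e^{R/2}\int_{R-C}^\infty Ce^{-t}dt
\le C\big(u_f+\beta e^{-R/2}\big).
\]
This proves (1). For (2), cover $\Lambda$ by finitely many translates $\gamma_iO$, and apply (1) to
\[
\nu(\Lambda)\le\sum_i\nu^f(\gamma_iO)=\sum_i\int_Ok_f(\gamma_i^{-1}o,\cdot)\,d\nu^f.
\]
Finally, by (1), every weak limit of $\nu^f$ along a critical sequence is a Patterson measure for the zero potential. It has the same mass as $\nu$, so it equals $\nu$.
\end{proof}

Let $\lambda_f$ be the Radon measure on $\Omega$ induced by the $\Gamma$-invariant measure
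\[
d\tilde\lambda_f=k_f(x,a)\,k_0(x,b)\,dx\,d\nu^f(a)\,d\nu(b).
\]
We have $\lambda_0=\BM$. By Lemma \ref{lem:nu}, $\lambda_f\rightharpoonup\BM$ along critical sequences, and $\lambda_f$ gives mass at most $e^{C(1+\beta)}$ to a fixed compact set when $R$ is large.

Moving $x$ forward by $t$ multiplies $k_f(x,a)$ by $\exp\int_0^t(f-P(f))$ and $k_0(x,b)$ by $e^{\delta t}$. Hence, for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:qi}
\int\varphi(g_tv)\,e^{\int_0^t(f(g_sv)-u_f)ds}\,d\lambda_f(v)=\int\varphi\,d\lambda_f.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $f\in\F(R,\beta)$ or $f=0$. For $\nu^f$-almost every $\xi$, the integral of $\chi$ along $[o,\xi)$ is infinite. Consequently, for $\lambda_f$-almost every vector, the integral of $\chi$ along each half of its orbit is infinite.
\end{lemma}

\begin{proof}
By (G1), the divergence of the integral along a ray depends only on the endpoint of the ray. The Gibbs measure of $f$ is finite and ergodic, and $\chi$ has positive integral for it. The theorems of Birkhoff and Fubini give the first claim. The second follows by applying the first to $f$ and to $0$.
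\end{proof}

\subsection{Excursion systems}
We shall cut orbits in two ways: at random, as in \eqref{eq:N}, and at the boundary of the cusps. The next definition lists the properties we need. We write $\ell$ for the length of a segment $\sigma$, and $|N|$ for the total mass of a measure $N$.

\begin{definition}\label{def:sys}
An \emph{excursion system} assigns to $f=0$ and to every $f\in\F(R,\beta)$ a number $r_f\ge0$ and a finite measure $N^f$ on the set of oriented geodesic segments of $M$. With $N=N^0$, these must satisfy the following conditions.
\begin{enumerate}
\item[(E1)] $\displaystyle\int\big(e^{\int_\sigma(f-u_f)}-1\big)\,dN^f(\sigma)=u_f\,r_f$.
\item[(E2)] We have $\int\ell\,dN\le1$, and $r_f+|N^f|\le e^{C(1+\beta)}$ for large $R$. Along every critical sequence, the numbers
\[
Q_f(T)=r_f+\int_0^Te^{-u_ft}\,N^f(\ell>t)\,dt
\]
satisfy $\lim_{T\to\infty}\limsup|Q_f(T)-1|=0$.
\item[(E3)] There are a constant $C_0$, elements $\gamma_j\in\Gamma$ with $|\gamma_j|\to\infty$, Borel functions $J_j\ge0$ on $\Lambda$ and numbers $Z_j>0$, all independent of $f$, and decompositions $N^f=\sum_{j\ge1}N^f_j$, such that
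\begin{itemize}
\item $N^f_j$ is carried by segments having a lift from $B(o,C_0)$ to $B(\gamma_jo,C_0)$;
\item $|N_j|=\int J_j\,d\nu$, and $|N^f_j|\approx\int J_j\,d\nu^f$ uniformly in $j$;
\item every subsequence of $(J_j/Z_j)$ has a further subsequence converging uniformly to a non-zero continuous function.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:soft}
Let $r_f=0$, and define $N^f$ by \eqref{eq:N} with $\lambda_f$ in place of $\BM$. This is an excursion system. In \textup{(E3)} the index set is $\Gamma$, and $Z_\gamma=\exp\big(-\int_o^{\gamma o}(\chi+\delta)\big)$.
\end{proposition}

\begin{proof}
\emph{Conditions \textup{(E1)} and \textup{(E2)}.} Integrating in $\ell$ and using Lemma \ref{lem:rec}, we get
\[
N^f(\ell>t)=\int\chi(v)\,e^{-\int_0^t\chi(g_sv)ds}\,d\lambda_f(v).
\]
In particular $|N^f|=\int\chi\,d\lambda_f\le e^{C(1+\beta)}$. By \eqref{eq:qi} and Lemma \ref{lem:rec},
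\[
\int e^{\int_\sigma(f-u_f)}dN^f
=\int\chi(v)\int_0^\infty\chi(g_{-\ell}v)\,e^{-\int_{-\ell}^0\chi(g_sv)ds}\,d\ell\,d\lambda_f(v)
=\int\chi\,d\lambda_f.
\]
This gives (E1). Along a critical sequence, $Q_f(T)$ converges to
\[
\int_0^TN(\ell>t)\,dt=\int\Big(1-e^{-\int_{-T}^0\chi(g_sv)ds}\Big)d\BM(v),
\]
where we used the invariance of $\BM$. The last integral increases to $1$ as $T\to\infty$, which gives (E2).

\emph{Condition \textup{(E3)}.} Choose a continuous, compactly supported $\theta\ge0$ on $X$ with $\sum_\gamma\theta\circ\gamma=\chi$. Consider the points $\xi\in\Lambda$ such that some geodesic $(a,\xi)$ with $a\in\Lambda$ meets $\{\theta>0\}$. They form a non-empty open subset of $\Lambda$. Replacing $\theta$ by an average of finitely many of its translates, we may assume that this subset is all of $\Lambda$.

Let $N^f_\gamma$ be the projection to $M$ of the measure
\[
\theta(v)\,\theta(\gamma^{-1}g_\ell v)\,e^{-\int_0^\ell\chi(g_tv)dt}\,d\ell\,d\tilde\lambda_f(v).
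\]
These measures add up to $N^f$ and are carried by the required segments. Write $x$ and $\gamma y$ for the ends of a segment, and $(a,\gamma b)$ for the geodesic containing it. We have $k_0(x,\gamma b)=e^{-\delta d(x,\gamma y)}k_0(\gamma y,\gamma b)$. Equivariance of the Patterson density and Lemma \ref{lem:nu}(1) now give the second item of (E3), with
\[
J_\gamma(a)=\int_\Lambda\int_{(a,\gamma b)}\int_{(\gamma^{-1}a,b)}
\theta(x)\theta(y)\,e^{-\int_x^{\gamma y}(\chi+\delta)}\,k_0(x,a)\,k_0(y,b)\,dy\,dx\,d\nu(b).
\]
The integral is restricted to the pairs for which $x$ precedes $\gamma y$.

Take a sequence of distinct elements $\gamma$, and pass to a subsequence with $\gamma o\to\xi$ and $\gamma^{-1}o\to\zeta$. Put
\[
S(x,\xi)=\lim_{z\to\xi}\Big(\int_o^z-\int_x^z\Big)(\chi+\delta),\qquad
W(a,\xi)=\int_{(a,\xi)}\theta(x)\,e^{S(x,\xi)}k_0(x,a)\,dx.
\]
The function $W(\cdot,\xi)$ vanishes near $\xi$, and so is continuous on $\Lambda$. It is not identically zero, by the choice of $\theta$.

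If the integrand of $J_\gamma$ is non-zero, the rays $[\gamma y,a)$ and $[\gamma^{-1}x,b)$ meet the support of $\theta$. For large $|\gamma|$, the points $a$ and $b$ therefore lie outside fixed small neighbourhoods of $\xi$ and $\zeta$, respectively. Outside these neighbourhoods we have $\gamma b\to\xi$ and $\gamma^{-1}a\to\zeta$ uniformly, and the restriction on the order holds automatically for large $|\gamma|$. Moreover,
\[
\Big(\int_o^{\gamma o}-\int_x^{\gamma y}\Big)(\chi+\delta)\longrightarrow S(x,\xi)+S(y,\zeta),
\]
uniformly for $x,y$ in the support of $\theta$. Hence $J_\gamma/Z_\gamma$ converges uniformly to the non-zero continuous function $W(\cdot,\xi)\int W(b,\zeta)\,d\nu(b)$.
\end{proof}

\subsection{An equation for the pressure}
From now on we fix an arbitrary excursion system, and define $\Psi_R$, $w_R$ and $q_R$ from its measure $N$ by \eqref{eq:Psi}. Since $\Psi_R(\beta,\beta)\le\beta\int\ell\,dN\le\beta$, we have $w_R(\beta)\le\beta$ and $q_R\ge0$.

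\begin{lemma}\label{lem:packets}
There is $j_0$ such that, for $j\ge j_0$ and large $R$, we have $|N_j|\asymp Z_j$ and
\begin{equation}\label{eq:crude}
e^{-C(1+\beta)}\le|N^f_j|/|N_j|\le e^{C(1+\beta)}.
\end{equation}
Moreover, $|N^f_j|\approx|N_j|$ uniformly over the $j$ with $|\gamma_j|\ge R$, and $Q_f(\infty)\approx1$.
\end{lemma}

\begin{proof}
Consider any sequence of pairs $(j,f)$ with $j\to\infty$ and $R\to\infty$. Pass to a subsequence along which $J_j/Z_j$ converges uniformly to a non-zero continuous function $J$. Eventually $C^{-1}1_O\le J_j/Z_j\le C$ for some non-empty open set $O$. So $|N_j|\asymp Z_j$, and \eqref{eq:crude} holds along the subsequence by Lemma \ref{lem:nu}(2). If the sequence is critical, Lemma \ref{lem:nu}(3) shows that $|N^f_j|/Z_j$ and $|N_j|/Z_j$ both tend to $\int J\,d\nu>0$. Since the initial sequence was arbitrary, the assertions about $N_j$ and $N^f_j$ follow.

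Lengths of segments with the same index differ by at most $4C_0$. For $T$ larger than a fixed constant, \eqref{eq:crude} therefore gives
\[
0\le Q_f(\infty)-Q_f(T)\le\int_{\{\ell>T\}}\ell\,dN^f
\le e^{C(1+\beta)}\int_{\{\ell>T-4C_0\}}(\ell+4C_0)\,dN.
\]
The last integral tends to $0$ as $T\to\infty$. By (E2), we conclude that $Q_f(\infty)\le e^{C(1+\beta)}$, and that $Q_f(\infty)\to1$ along critical sequences. Finally, fix $j\ge j_0$ with $|\gamma_j|\ge2C_0+1$. Then $Q_f(\infty)\ge e^{-\beta}|N^f_j|\ge e^{-C(1+\beta)}$.
\end{proof}

The following proposition is the main technical result of the paper.

\begin{proposition}\label{prop:key}
There is a distortion factor $\Theta=\Theta(R,\beta)$ such that, for all large $R$ and all $\beta,u>0$,
\begin{enumerate}
\item $\Psi_{R^+}(\beta,E_R(\beta))\le\Theta\,E_R(\beta)$;
\item if $\Psi_{R^-}(\beta,u)\le u/\Theta$, then $E_R(\beta)\le u$.
\end{enumerate}
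\end{proposition}

\begin{proof}
Put $\eta=e^{-R/2}$. For a Borel function $\varphi\ge0$ on $M$, write
\[
\Psi(\varphi,u)=\int\big(e^{\int_\sigma\varphi}-1\big)e^{-u\ell}\,dN.
\]
Let $f\in\F(R,\beta)$, and let $f^\pm\ge0$ be Borel functions such that $f^-(x)\le f(y)\le f^+(x)$ whenever $d(x,y)\le\eta/2$. We claim that, uniformly in $f^\pm$,
\begin{equation}\label{eq:claim}
\Psi(f^-,u_f)\preceq u_f\preceq\Psi(f^+,u_f).
\end{equation}

Adding $\int(1-e^{-u_f\ell})\,dN^f$ to both sides of (E1) gives the exact identity
\begin{equation}\label{eq:exact}
\sum_j\int\big(e^{\int_\sigma f}-1\big)e^{-u_f\ell}\,dN^f_j=u_f\,Q_f(\infty).
\end{equation}
The ends of all our segments have bounded depth. So a point of a segment at which $f$ or $f^-$ is positive lies at distance at least $R-C$ from both ends. Hence, for large $R$, only indices with $|\gamma_j|\ge R$ contribute to \eqref{eq:exact} or to $\Psi(f^-,u_f)$.

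Let $\sigma,\sigma'$ be two segments with the same index. For large $R$, the translation of time given by (G2) matches each such point of one segment with a point of the other at distance at most $Ce^{-R}\le\eta/2$. Therefore
\[
\int_{\sigma'}f^-\le\int_\sigma f\le\int_{\sigma'}f^+.
\]
The values of $e^{-u_f\ell}$ at $\sigma$ and $\sigma'$ differ by a factor of at most $e^{4C_0u_f}\preceq1$. Average over $\sigma$ with respect to $N^f_j/|N^f_j|$ and over $\sigma'$ with respect to $N_j/|N_j|$. Since $|N^f_j|\approx|N_j|$, summing over $j$ gives
\[
\Psi(f^-,u_f)\preceq u_f\,Q_f(\infty)\preceq\Psi(f^+,u_f).
\]
As $Q_f(\infty)\approx1$, this proves \eqref{eq:claim}.

To prove (1), take $R'$ large. Let $f$ be the continuous piecewise linear function of $\rho$ which equals $\beta$ on $[R+\eta/2,R']$, vanishes outside $(R,R'+1)$, and is linear in between. Then $f\in\F(R,\beta)$ and $u_f\le E_R(\beta)$. With $f^-=\beta1_{\{R^+<\rho<R'-1\}}$, we obtain
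\[
\Psi(f^-,E_R(\beta))\le\Psi(f^-,u_f)\le\Theta\,u_f\le\Theta\,E_R(\beta).
\]
The factor $\Theta$ does not depend on $R'$, so we can let $R'\to\infty$.

To prove (2), suppose that $u<E_R(\beta)$, and choose $\mu\in\M$ with $h_\mu+\beta\mu(U_R)>\delta+u$. This time let $f$ equal $\beta$ on $[R,R']$ and vanish outside $(R-\eta/2,R'+1)$. For $R'$ large, testing on $\mu$ gives $u_f>u$. With $f^+=\beta1_{\{\rho>R^-\}}$, we obtain
\[
\Psi_{R^-}(\beta,u)\ge\Psi(f^+,u_f)\ge u_f/\Theta>u/\Theta.\qedhere
\]
\end{proof}

\section{Escape of mass for geodesic flows}

We now prove the main theorem in the following form. By Proposition \ref{prop:soft}, it contains the statement given in the introduction.

\begin{theorem}\label{thm:sys}
The conclusions of Theorem \ref{thm:main} hold for the functions $w_R$ and $q_R$ of any excursion system.
\end{theorem}

For large $\beta$ the distortion factor need not be close to $1$. The next lemma absorbs it in a small change of slope.

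\begin{lemma}\label{lem:shift}
Let $0<\epsilon<1$. If $R$ is large enough, then for every $\beta\ge\kappa$,
\[
w_{R^+}(\beta+\epsilon\beta)\le E_R(\beta)+\epsilon\beta,\qquad
E_R(\beta+\epsilon\beta)\le w_{R^-}(\beta)+\epsilon\beta.
\]
\end{lemma}

\begin{proof}
Put $t=\epsilon\beta$ and $\tau=\tau_{R^\pm}$. If $\tau>0$, then $\ell-\tau\ge2R-C\ge R$. Since $1-e^{-t\tau}\le t\tau\le e^{\beta\tau}-1$, we get
\[
\big(e^{(\beta+t)\tau}-1\big)e^{-t\ell}
=\big(e^{\beta\tau}-e^{-t\tau}\big)e^{-t(\ell-\tau)}
\le2e^{-tR}\big(e^{\beta\tau}-1\big).
\]
Thus $\Psi_{R^\pm}(\beta+t,u+t)\le2e^{-tR}\,\Psi_{R^\pm}(\beta,u)$. For large $R$ and all $\beta\ge\kappa$, the number $2e^{-tR}$ is smaller than both $1/\Theta(R,\beta)$ and $1/\Theta(R,\beta+t)$.

For $u=E_R(\beta)$, Proposition \ref{prop:key}(1) now gives $\Psi_{R^+}(\beta+t,u+t)\le u$, and the first inequality follows. If $\Psi_{R^-}(\beta,u)\le u$, then Proposition \ref{prop:key}(2) applies to the pair $(\beta+t,u+t)$. This gives the second inequality.
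\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}, part \textup{(1)}]
Write $E=E_R(\beta)$, and recall that $\Psi$ is non-increasing in $u$. By Proposition \ref{prop:key}(1), $\Psi_{R^+}(\beta,\Theta E)\le\Theta E$, so $w_{R^+}(\beta)\le\Theta E$. If $\Psi_{R^-}(\beta,u)\le u$, then $\Psi_{R^-}(\beta,\Theta u)\le u$, so $E\le\Theta u$ by Proposition \ref{prop:key}(2). Hence
\[
\Theta^{-1}w_{R^+}(\beta)\le E_R(\beta)\le\Theta\,w_{R^-}(\beta).
\]
This proves the statement along critical sequences.

By passing to subsequences, it remains to treat $\beta\ge\beta_0$ for a fixed $\beta_0>\kappa$. In this range $E\ge(1-\kappa/\beta_0)\beta$, by Lemma \ref{lem:dual}. Lemma \ref{lem:shift} and monotonicity in $\beta$ give
\[
w_{R^+}(\beta)-\epsilon\beta\le E\le w_{R^-}(\beta)+\epsilon\beta
\]
for large $R$. Since $\epsilon$ is arbitrary, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}, part \textup{(2)}]
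Put
\[
V(\beta)=\frac{\beta-E_R(\beta)-\delta+c}{\beta},\qquad
m'_R(c)=\sup_{\beta\ge\kappa}V(\beta)\ge0.
\]
Replacing $(\beta,u)$ by $(\beta+\epsilon\beta,u+\epsilon\beta)$ divides $(\beta-u-\delta+c)/\beta$ by $1+\epsilon$. So Lemma \ref{lem:shift} gives, for large $R$ and all $c$,
\[
(1+\epsilon)^{-1}q_{R^-}(c)\le m'_R(c)\le(1+\epsilon)\,q_{R^+}(c).
\]
By \eqref{eq:dual}, $m_R(c)=\sup_{\beta>0}V(\beta)$. It remains to show that $V(\kappa)\ge(1-o(1))V(\beta)$, uniformly, whenever $\beta<\kappa$ and $V(\beta)>0$. Write $E=E_R(\kappa)$, which tends to $0$.

If $c-h_\infty\ge\sqrt E$, then
\[
V(\kappa)=\frac{c-h_\infty-E}{\kappa}\ge(1-\sqrt E)\,\frac{c-h_\infty}{\kappa}\ge(1-\sqrt E)\,V(\beta).
\]
If $c-h_\infty<\sqrt E$, then $V(\beta)>0$ forces $\beta>\delta-c>\kappa-\sqrt E$. Since $\beta-E_R(\beta)$ is non-decreasing, we get $V(\kappa)\ge\beta V(\beta)/\kappa\ge(1-\sqrt E/\kappa)V(\beta)$.
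\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
In this proof constants may depend on $s$. Put $\beta=\delta-s$, and choose $R_0$ with $h_\infty+E_{R_0}(\kappa)<s$. Take $\chi\ge\kappa$ on $K_{R_0}$. Then
\[
P(-\chi)\le\sup_\mu\big(h_\mu-\kappa\mu(K_{R_0})\big)=h_\infty+E_{R_0}(\kappa)<s.
\]
By Proposition \ref{prop:soft}, Lemma \ref{lem:packets} and Theorem \ref{thm:pps},
\[
\int e^{\beta\ell}\,dN\le C\sum_{\gamma\in\Gamma}Z_\gamma e^{\beta|\gamma|}
=C\sum_{\gamma\in\Gamma}e^{\int_o^{\gamma o}(-\chi-s)}<\infty.
\]
Whenever $\tau_R>0$ we have $\tau_R\le\ell-2R+C$. So $\Psi_R(\beta,u)\le Ce^{-2\beta R}$ for all $u>0$, and $w_R(\beta)\le Ce^{-2\beta R}$. Theorem \ref{thm:main}(1) gives $E_R(\beta)\le Ce^{-2\beta R}$ for large $R$, hence for all $R\ge0$. This is the required inequality.
\end{proof}

\section{The geodesic flow on geometrically finite manifolds}

In this section $M$ is geometrically finite. We recall the structure of its cusps from \cite{bow}. Each group $\Pi_i$ fixes a point $z_i$ and acts properly and cocompactly on $\Lambda\setminus\{z_i\}$. There are open horoballs $H_i$ centred at $z_i$ whose distinct translates form a locally finite family with disjoint closures. The \emph{depth in the cusps} $\rho$ is the distance to the complement of the union of these translates. The sets $K_R$ are compact. By \cite[Theorems 1.1 and 1.3]{rv}, $h_\infty$ is the critical exponent of $\cP$.

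\subsection{Excursions into the cusps}
A \emph{cusp excursion} is a maximal segment of an orbit contained in $U_0$, of finite length. Let $y(t)$ be the depth along it, with its maximum at $t=0$. The comparison theorem for Busemann functions \cite{hi} gives $y''\le-(1-y'^2)$, so that
\begin{equation}\label{eq:tanh}
\tanh|t|\le|y'(t)|\le1.
\end{equation}
A descent of height $R$ therefore takes a time between $R$ and $R+\log2$. It follows that
\begin{equation}\label{eq:tau}
\ell-2R-2\log2\le\tau_R\le\max\{\ell-2R,0\}.
\end{equation}

\begin{proposition}\label{prop:cusp}
There is an excursion system, carried by cusp excursions, such that
\[
\int_{U_0}\varphi\,d\BM=\int\Big(\int_\sigma\varphi\Big)dN(\sigma)
\]
for every Borel $\varphi\ge0$. In \textup{(E3)} the indices are the pairs $(i,p)$ with $p\in\Pi_i$, the corresponding element of $\Gamma$ is $p$, and $Z_{i,p}\asymp e^{-\delta|p|}$.
\end{proposition}

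\begin{proof}
Choose a continuous $\theta_i\ge0$ with compact support in $\Lambda\setminus\{z_i\}$ such that $\sum_{p\in\Pi_i}\theta_i\circ p=1$ on $\Lambda\setminus\{z_i\}$. On the set of geodesics $(a,b)$ meeting $H_i$, consider the measure
\[
\theta_i(a)\,\theta_i(p^{-1}b)\,k_f(x,a)\,k_0(x,b)\,d\nu^f(a)\,d\nu(b),
\]
where $x$ is the point of entry into $H_i$. Let $N^f_{i,p}$ be its image under the map sending $(a,b)$ to the projection of $(a,b)\cap H_i$. Put $N^f=\sum N^f_{i,p}$ and $r_f=\lambda_f(K_0)$.

\emph{Condition \textup{(E3)}.} All the geodesics issuing from $a$ which meet $H_i$ enter it within a uniformly bounded distance of the entry point of $(a,z_i)$. Thus $x$ stays at bounded distance from $o$. In the same way, the exit point stays at bounded distance from $po$. In particular $N^f$ is finite, and $r_f+|N^f|\le e^{C(1+\beta)}$ for large $R$.

The product $D(a,b)=k_0(x,a)k_0(x,b)$ does not depend on $x\in(a,b)$, and is positive and continuous off the diagonal. By Lemma \ref{lem:nu}(1) we may take
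\[
J_{i,p}(a)=\theta_i(a)\int_{\{b:\,(a,b)\cap H_i\ne\emptyset\}}\theta_i(p^{-1}b)\,D(a,b)\,d\nu(b),\qquad
Z_{i,p}=\int\theta_i(p^{-1}b)\,d\nu(b).
\]
As $|p|\to\infty$, the support of $\theta_i\circ p^{-1}$ shrinks to $z_i$. Hence $J_{i,p}/Z_{i,p}\to\theta_i\,D(\cdot,z_i)$ uniformly. Since $p^{-1}o\to z_i$, we also have $Z_{i,p}=\int\theta_i\,k_0(p^{-1}o,\cdot)\,d\nu\asymp e^{-\delta|p|}$.

\emph{Condition \textup{(E1)}.} By Lemma \ref{lem:rec}, neither $\nu^f$ nor $\nu$ charges the parabolic points. The formula for $\tilde\lambda_f$ then gives
\begin{equation}\label{eq:tower}
\int_{U_0}\varphi\,d\lambda_f
=\int\int_0^\ell\varphi(\dot\sigma(t))\,e^{\int_0^t(f(\sigma(s))-u_f)ds}\,dt\,dN^f(\sigma).
\end{equation}
For $f=0$ this is the formula in the statement, and (E1) is trivial. For $f\in\F(R,\beta)$, the integrals $\int_\sigma f$ are bounded in $\sigma$, by \eqref{eq:tau} and because $f$ vanishes at large depth. As $u_f>0$, it follows from \eqref{eq:tower} that $\lambda_f$ is finite. We may therefore differentiate \eqref{eq:qi} at $t=0$, with $\varphi=1$, to get $\int(f-u_f)\,d\lambda_f=0$. The part of this integral over $K_0$ is $-u_fr_f$. By \eqref{eq:tower}, the part over $U_0$ is the left side of (E1).

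\emph{Condition \textup{(E2)}.} We have $\int\ell\,dN=\BM(U_0)\le1$. Let $Y_T=\bigcup_{0\le t\le T}g_tK_0$, a compact set. For $R>T+1$, formula \eqref{eq:tower} gives $Q_f(T)=\lambda_f(Y_T)$. Along a critical sequence, the limit points of $Q_f(T)$ thus lie between $\BM(\operatorname{int}Y_T)$ and $1$, the interior being taken in $\Omega$. The set $K_0$ has non-empty interior, because a lift of a closed geodesic is not contained in the union of the closed horoballs. By ergodicity, $\BM(\operatorname{int}Y_T)\to1$.
\end{proof}

\subsection{The parabolic Poincar\'e series}
We use this excursion system in the rest of the paper.

\begin{lemma}\label{lem:series}
Let $\beta\ge\kappa$, $0<u\le\beta$ and $s=\delta+u-\beta$. For large $R$,
\[
e^{-C\beta}e^{-2\beta R}\,\cP_R(s)\le\Psi_{R^\pm}(\beta,u)\le e^{C\beta}e^{-2\beta R}\,\cP_R(s).
\]
\end{lemma}

\begin{proof}
On segments of index $(i,p)$ we have $\ell=|p|+O(1)$. By Lemma \ref{lem:packets}, $|N_{i,p}|\asymp e^{-\delta|p|}$ for large $|p|$. Also, $e^{\beta\tau}-1\ge(1-e^{-\kappa})e^{\beta\tau}$ for $\tau\ge1$. Together with \eqref{eq:tau}, this gives the inequalities with $\cP_{R+C_1}$ on the left and $\cP_{R-C_1}$ on the right, for some constant $C_1$.

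It remains to show that $\cP_{R-C_1}(s)\le C\,\cP_{R+C_1}(s)$. We may assume $0\le s\le\delta$, since both sides are infinite for $s<0$. The orbit $\Pi_io$ lies on a horosphere, so Gromov hyperbolicity gives $|pp'|\le\max(|p|,|p'|)+C_2$ for $p,p'\in\Pi_i$. Among the powers of a fixed non-trivial element of $\Pi_i$, choose $p_0$ with
\[
2R+2C_1+C_2<|p_0|\le2R+C.
\]
If $|p|\le2R+2C_1$, then $|p_0|-C_2\le|p_0p|\le|p_0|+C_2$. Thus $p\mapsto p_0p$ maps the terms of $\cP_{R-C_1}$ which are missing from $\cP_{R+C_1}$ injectively to terms of $\cP_{R+C_1}$ of comparable size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gf}]
(1) Put $L(s)=\max\{\kappa,\frac1{2R}\log\cP(s)\}$. By Theorem \ref{thm:sys}, it suffices to prove that $q_{R^\pm}(c)\sim\sup_{h_\infty<s<c}(c-s)/L(s)$, uniformly in $c$. By definition, $q_{R^\pm}(c)$ is the supremum of $(c-s)/\beta$, with $s=\delta+u-\beta$, over the pairs $\beta\ge\kappa$, $u>0$ such that $\Psi_{R^\pm}(\beta,u)\le u$.

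Fix $0<\epsilon<1$. Given $s\in(h_\infty,c)$, take $\beta=(1+\epsilon)L(s)$ and $u=s+\beta-\delta\in[\epsilon\kappa,\beta]$. For $R$ large in terms of $\epsilon$ only, Lemma \ref{lem:series} gives
\[
\Psi_{R^\pm}(\beta,u)\le e^{C\beta-2\beta R+2RL(s)}\le e^{-\epsilon\kappa R}\le u.
\]
Hence $q_{R^\pm}(c)\ge(c-s)/((1+\epsilon)L(s))$.

Conversely, take a pair as above with $s<c$. Then $u<\beta$, and Lemma \ref{lem:series} gives $\cP_R(s)\le e^{C\beta+2\beta R}$. In particular $s\ge h_\infty$. The remaining terms of $\cP(s)$ add up to at most $e^{\kappa R}\cP(h_\infty+\kappa/2)$. Therefore $L(s')\le(1+C/R)\beta$ for every $s'>s$. Letting $s'$ decrease to $s$ gives the upper bound for $q_{R^\pm}(c)$.

(2) The function $G(u)=e^{-2\kappa R}\cP_R(h_\infty+u)$ is positive, continuous and decreasing on $(0,\infty)$, and tends to $0$ pointwise as $R\to\infty$. So $u_R$ is well defined and tends to $0$. By Lemma \ref{lem:series}, $C^{-1}G\le\Psi_{R^\pm}(\kappa,\cdot)\le CG$ on $(0,\kappa]$. Monotonicity gives $C^{-1}u_R\le w_{R^\pm}(\kappa)\le Cu_R$, and Theorem \ref{thm:sys} concludes the proof.
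\end{proof}

\subsection{Examples}
We first evaluate our formulas in constant curvature. We then modify the metric in a cusp to prove Theorem \ref{thm:ex}.

\begin{example}[Constant curvature]\label{ex:hyp}
Let $M$ be geometrically finite with curvature $-1$, and let $k$ be the largest rank of a cusp. Then $h_\infty=k/2$, and $\cP(s)\asymp(s-k/2)^{-1}$ for $k/2<s\le\delta$. Theorem \ref{thm:gf}(1) becomes
\[
m_R(k/2+x)\sim\frac{x}{\max\big\{\kappa,\ \frac1{2R}\log\frac1x\big\}},\qquad\text{uniformly in }0<x<\kappa.
\]
The lower bound comes from $s=k/2+x/R$, and the upper bound from the monotonicity of $\cP$.

Theorem \ref{thm:sys} also gives the constant in the error term. In the upper half-space model with $z_i=\infty$, the excursions into $H_i$ are distributed according to the quotient by $\Pi_i$ of $|a-b|^{-2\delta}d\bar\nu(a)\,d\bar\nu(b)$. Here $\bar\nu$ is a $\Pi_i$-invariant Radon measure on $\Lambda\setminus\{\infty\}$. If $\Pi_i$ has rank $k_i$, Bieberbach's theorem gives $\bar\nu(B(a,r))\sim C_ir^{k_i}$, uniformly for $a$ in a compact set. The geodesic $(a,b)$ reaches the Euclidean height $|a-b|/2$. Integrating by parts and summing over the cusps, we find
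\[
n_R:=N(\tau_R>0)\sim Ce^{-2\kappa R}.
\]
An excursion has $\tau_R>t$ exactly when it goes beyond the depth $R+\log\cosh(t/2)$. Hence $N(\tau_R>t)\sim n_R\cosh(t/2)^{-2\kappa}$, uniformly in $t\ge0$. Integrating in $t$ gives $\BM(U_R)\sim\mathrm B(\kappa,\frac12)\,n_R$, where $\mathrm B$ is the beta function. For $u\asymp\sqrt{n_R}$ we have $uR\to0$, so by \eqref{eq:tau}
\[
\Psi_{R^\pm}(\kappa,u)\sim n_R\int_0^\infty\frac{(\kappa-u)e^{(\kappa-u)t}+ue^{-ut}}{\cosh(t/2)^{2\kappa}}\,dt
\sim\frac{\kappa\,4^\kappa\,n_R}{u}.
\]
Therefore $E_R(\kappa)\sim2^\kappa\big(\kappa\,\BM(U_R)/\mathrm B(\kappa,\tfrac12)\big)^{1/2}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Start from a once-punctured torus of finite area and curvature $-4$. Its cusp is $[0,\infty)\times\R/\Z$, with the metric $dt^2+\Phi(t)^2dx^2$ and $\Phi(t)=\Phi(0)e^{-2t}$. Following \cite{dop}, replace $\Phi$ by
\[
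\Phi(t)=\Phi(0)\,e^{-2t-\psi(t)}.
\]
Here $\psi$ is smooth, vanishes near $0$, has bounded derivatives of all orders, and satisfies $|\psi'|\le1/2$, $|\psi''|\le1$ and $\psi(t)=o(t)$. The curvature $\psi''-(2+\psi')^2$ lies in $[-8,-1]$ and has bounded derivatives. The area is finite, and the depth in the cusp is $t$.

Let $p$ generate the parabolic group, and for large $|n|$ define $t_n$ by $|n|\Phi(t_n)=1$. We claim that $|p^n|=2t_n+O(1)$. We may take $o$ on the horocycle $t=0$. Going up to depth $t_n$, across, and down gives $|p^n|\le2t_n+1$. Conversely, let $A$ be the maximal depth of $[o,p^no]$, so that $|p^n|\ge2A$. By \eqref{eq:tanh}, the horizontal speed along this segment is at most $1/\cosh t$, whose integral is $\pi$. Thus $|n|\Phi(A)\le\pi$, and $A\ge t_n-O(1)$. This proves the claim, and so
\begin{equation}\label{eq:count}
\#\{n:|p^n|\le2t\}\asymp e^{2t+\psi(t)}.
\end{equation}
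In particular $h_\infty=1$. In both cases below, \eqref{eq:count} gives $\cP(1)=\infty$. A parabolic subgroup of divergence type has critical exponent smaller than $\delta$ \cite[Proposition 2]{dop}, so $\kappa>0$.

(1) Let $\alpha=2/a-2>-1$, and take $\psi(t)=\alpha\log t$ for large $t$. By \eqref{eq:count}, for $0<u\le1/R$,
\[
\cP_R(1+u)\asymp\int_{2R}^\infty t^\alpha e^{-ut}\,dt\asymp u^{-1-\alpha}.
\]
Theorem \ref{thm:gf}(2) gives $E_R(\kappa)\asymp e^{-2\kappa R/(2+\alpha)}=e^{-a\kappa R}$.

(2) We may assume that $\omega$ is non-increasing and that $\omega(R)\ge1/R$ for large $R$. It is enough to obtain $u_R\ge\omega(R)$, since we can then apply the result to $\sqrt\omega$. The function $t\,\omega(\sqrt t)^{1/2}$ is $o(t)$, so for large $t$ it has an increasing concave majorant which is $o(t)$. Smoothing this majorant and modifying it on a bounded interval, we get $\psi\ge0$ as above, with $\psi(t)\ge t\,\omega(\sqrt t)^{1/2}$ for large $t$.

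Let $u=\omega(R)$ and $t=R/u\le R^2$. Then $\psi(t)\ge R/\sqrt u$. Keeping only the terms with $2R<|p^n|\le2t$ and using \eqref{eq:count}, we obtain
\[
e^{-2\kappa R}\,\cP_R(1+u)\ge C^{-1}e^{\psi(t)-2ut-2\kappa R}
\ge C^{-1}e^{R(u^{-1/2}-2-2\kappa)}.
\]
The right side tends to infinity, so it exceeds $u$ for large $R$. Hence $u_R\ge\omega(R)$.
\end{proof}

\end{document}
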